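\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}
\newtheorem{Lemma}[teo]{Lemma}
\newtheorem{Cor}[teo]{Corollary}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\newcommand{\er}{\mathbb{R}}
\newcommand{\zet}{\mathbb{Z}}
\newcommand{\ce}{\mathbb{C}}
\newcommand{\cA}{\mathcal A}
\newcommand{\BH}{\mathcal B(H)}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title[Completely reducible subalgebras]{Completely reducible subalgebras of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47L30, 46L10, 46L54}
\keywords{complete reduction property, similarity, finite von Neumann algebra, modular group, circular system}
\begin{document}

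\begin{abstract}
We prove that a weak$^*$-closed subalgebra of a separably acting finite von Neumann algebra is similar to a von Neumann algebra if and only if it has Gifford's complete reduction property. No amenability or commutativity is assumed. The proof combines a minimization over inner products with an estimate for operator-valued circular elements.

We then extend the result to von Neumann algebras of any type, for subalgebras that are invariant under the modular group of a faithful normal state.
\end{abstract}
\maketitle

\section{Introduction}
Every invariant subspace of a self-adjoint operator algebra has an invariant complement. This paper is about the converse. An algebra $\cA\subseteq\BH$ has the \emph{complete reduction property} if every closed subspace of $H\otimes\ell_2$ invariant under $\cA\otimes 1$ has a closed invariant complement. It has the \emph{total reduction property} if such complements exist in all its bounded representations on Hilbert spaces. Gifford \cite{Gifford} showed that amenable operator algebras have both properties, and conjectured that an operator algebra with the total reduction property is isomorphic to a $C^*$-algebra. For norm-closed algebras this is false. Choi, Farah and Ozawa \cite{CFO} found an amenable counterexample inside $\ell_\infty(M_2)$, and Vignati \cite{Vignati} found one in which the failure passes to nonseparable subalgebras. In both cases the obstruction lives in a corona algebra and disappears in the weak$^*$ closure. What remains is the weak$^*$ form of the conjecture: is every weak$^*$-closed algebra with the complete reduction property similar to a von Neumann algebra?

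Similarity to a self-adjoint algebra has been derived from amenability or from a reduction property for algebras of compact operators \cite{Gifford}, for algebras containing a masa \cite{Rosenoer}, for abelian subalgebras of finite von Neumann algebras \cite{Choi}, and for all abelian algebras \cite{MP}. Subalgebras of products of matrix algebras are studied in \cite{CM}. The von Neumann algebras obtained in these results are of type I.

We answer the question positively for every subalgebra of a separably acting finite von Neumann algebra (Theorem \ref{main}). By a theorem of Vasilescu and Zsid\'o \cite{VZ}, it is enough to find a bounded group that spans the algebra. This criterion is recorded for $\prod M_n$ at the end of \cite{Vignati}. The difficulty is that the reduction property supplies single idempotents and gives no control over their long products. Nor are there minimal idempotents to start from.

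Our method is to change the inner product so that $L^2$-norms on $\cA$ become nearly minimal, as in the theory of Kempf and Ness \cite{KN}. Near the minimum, a given element belongs to a finite family $(x_i)$ in $\cA$ for which $\sum x_i^*x_i$ is close to $\sum x_ix_i^*$. We then show that $\cA$ nearly contains the adjoints of such a family. They appear as coefficients of an approximate inverse of $\sum x_i\otimes c_i$, where $(c_i)$ is a free circular system, and the reduction property provides an approximate inverse with coefficients in $\cA$. The comparison rests on a regularized form of the formula of Mai and Speicher \cite{MS} (see also \cite{Kargin}) relating Fuglede--Kadison determinants to Gurvits' capacity. The use of graphs of operators follows \cite{Gifford}, and affiliated operators were used in this setting in \cite{Choi}.

The second part of the paper replaces the trace by a state. Theorem \ref{modular} gives the same conclusion for subalgebras invariant under a modular group, inside a von Neumann algebra of any type. As an application, the range of a normal, completely bounded, not necessarily positive conditional expectation that preserves a faithful normal state is similar to a von Neumann algebra.

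We do not settle the question for arbitrary weak$^*$-closed subalgebras of $\BH$. The method needs a trace, or a compatible modular group, on some von Neumann algebra containing $\cA$ or its commutant.

\section{The main construction}
Throughout, $H$ is separable and subalgebras of $\BH$ contain the identity. We call $\cA\subseteq\BH$ \emph{$K$-reducible} if every closed $\cA\otimes 1$-invariant subspace of $H\otimes\ell_2$ is the range of an idempotent of norm at most $K$ that commutes with $\cA\otimes 1$. An algebra has the complete reduction property exactly when it is $K$-reducible for some $K$ (see \cite{Gifford}). Our main result is this.

\begin{teo}\label{main}
Let $M\subseteq\BH$ be a finite von Neumann algebra and let $\cA\subseteq M$ be a weak$^*$-closed $K$-reducible subalgebra. Then there is an invertible $g\in M$ such that $g\cA g^{-1}$ is a von Neumann algebra, with $\norm g\norm{g^{-1}}$ bounded in terms of $K$ alone.
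\end{teo}

The examples of \cite{CFO,Vignati} show that the analogous statement for norm-closed algebras fails. Writing $\sigma^\varphi$ for the modular group of a faithful normal state $\varphi$, we will deduce the following extension.

\begin{teo}\label{modular}
Let $M\subseteq\BH$ be a von Neumann algebra with a faithful normal state $\varphi$, and let $\cA\subseteq M$ be a weak$^*$-closed subalgebra with $\sigma_t^\varphi(\cA)=\cA$ for all $t\in\er$. Then $\cA$ is similar to a von Neumann algebra if and only if it has the complete reduction property.
\end{teo}

We begin by moving the idempotents from the commutant into the algebra. Let $M_\infty(\cA)$ be the set of bounded operators on $H\otimes\ell_2$ whose matrix entries lie in $\cA$. The idempotents onto the graph of an operator $x$ are the matrices
\[
e(x,r)=\begin{pmatrix}1-rx&r\\ x-xrx&xr\end{pmatrix}.
\]

\begin{Lemma}\label{idem}
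Let $\cA\subseteq\BH$ be a weak$^*$-closed algebra.
\begin{enumerate}
\item If the kernel and the closure of the range of every element of $M_\infty(\cA)$ are ranges of idempotents in $M_\infty(\cA)$ of norm at most $K$, then $\cA$ is $(K+1)$-reducible.
\item If $\cA$ is $K$-reducible, then $\cA=\cA''$, the commutant $\cA'$ is $(K+1)$-reducible, and for every $x\in M_n(\cA)$ there is $r\in M_n(\cA)$ with $\norm{e(x,r)}\leq K+1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) The hypothesis passes to $\cA\otimes 1$, so it suffices to treat an invariant subspace of $H$. Let $P$ be its orthogonal projection. The idempotents onto it form the weak$^*$-closed affine space $P+P\BH(1-P)$. Suppose that this space misses the closed ball of radius $K+1$ in $\cA'$. By the Hahn--Banach theorem there is a normal functional $\rho$ on $\BH$ that vanishes on $P\BH(1-P)$ and satisfies $\abs{\rho(P)}>(K+1)\norm{\rho|_{\cA'}}$.

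Below, vectors lie in $H\otimes\ell_2$ and $\BH$ acts diagonally. Since $\rho(z)=\rho(zP)+\rho((1-P)z(1-P))$, we can write
\[
\rho(z)=\ip{z\zeta_1}{\eta_1}+\ip{z\zeta_2}{\eta_2},\qquad P\zeta_1=\zeta_1,\quad P\eta_2=0.
\]
The preannihilator of $\cA'$ is the closed span of the functionals $z\mapsto\psi(za-az)$ with $\psi$ normal and $a\in\cA$. Hence we can also write
\[
\rho(z)=\ip{z\zeta}{\eta}+\ip{zx\xi}{\theta}-\ip{z\xi}{x^*\theta}\qquad(z\in\BH),
\]
with $x\in M_\infty(\cA)$ and $(K+1)\norm\zeta\norm\eta<\abs{\rho(P)}$.

For $s>0$ put $v=(\zeta,s\zeta_1,s^{-1}\zeta_2)$ and $w=(\eta,-s^{-1}\eta_1,-s\eta_2)$. The closure of $\BH(v,x\xi,\xi)$ has the form $H\otimes L$, and the two formulas for $\rho$ show that it is orthogonal to $(w,\theta,-x^*\theta)$. The space
\[
\{(v',\xi')\mid(v',x\xi',\xi')\in H\otimes L\}
\]
is the kernel of a matrix over $\cA$, hence also the range of one. So the closure $E$ of its projection to the first coordinate is the range of an idempotent $f$ with entries in $\cA$ and $\norm f\leq K$. We have $v\in E$, $w\perp E$ and $PfP=fP$. Therefore
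\[
\ip{P\zeta}{\eta}-\rho(P)=\ip{Pv}{w}=\ip{Pfv}{w}=\ip{f(1-P)v}{Pw}.
\]
As $s\to\infty$, $\norm{(1-P)v}\to\norm{(1-P)\zeta}$ and $\norm{Pw}\to\norm{P\eta}$. This gives $\abs{\rho(P)}\leq(K+1)\norm\zeta\norm\eta$, a contradiction.

(2) Every invariant subspace of $\cA\otimes1$ is the range of an element of $M_\infty(\cA')$, so it is invariant under $\cA''\otimes1$. Applied to cyclic subspaces, this shows that $\cA''$ is the $\sigma$-strong closure of $\cA$, which is $\cA$. Kernels and ranges of elements of $M_\infty(\cA')$ are invariant under $\cA\otimes 1$, so (1) applies to $\cA'$. Finally, the graph of $x$ is invariant under $\cA'$, so it is the range of an idempotent in $M_{2n}(\cA'')$ of norm at most $K+1$.
\end{proof}

Until Theorem \ref{main} is proved, $\cA$ and $M$ are as in its statement, $\kappa=K+1$, and $\tau$ is a faithful normal tracial state on $M$. We write $\tau$ also for the other tracial states that occur.

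Let $c_1,\ldots,c_d$ be a free circular system of variance $1$. Given $x=(x_1,\ldots,x_d)\in M^d$ and $\epsilon>0$, put
\begin{gather*}
X=\sum_ix_i\otimes c_i,\qquad G_1=(\epsilon^2+X^*X)^{-1},\qquad G_2=(\epsilon^2+XX^*)^{-1},\\
U=\epsilon(\id\otimes\tau)(G_1),\qquad V=\epsilon(\id\otimes\tau)(G_2).
\end{gather*}
Then $U$ and $V$ are positive invertible elements of $M$, and
\begin{equation}\label{dyson}
U^{-1}=\epsilon+\sum_ix_i^*Vx_i,\qquad V^{-1}=\epsilon+\sum_ix_iUx_i^*.
\end{equation}
This is the standard equation for the Cauchy transform of the $M_2(M)$-valued semicircular element $\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$, evaluated at $\sqrt{-1}\,\epsilon$ (see \cite{Voi95,HRS}).

\begin{Lemma}\label{circular}
If $b\in M^d$ and $Y=\sum_ib_i\otimes c_i$, then
\[
\tau(G_1X^*Y)=\sum_i\tau(Ux_i^*Vb_i),\qquad
\epsilon^2\norm{G_2^{1/2}YG_1^{1/2}}_2^2\leq\sum_i\norm{V^{1/2}b_iU^{1/2}}_2^2.
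\]
\end{Lemma}
\begin{proof}
For positive invertible $S,T\in M$ let
\[
J(x;S,T)=\sum_i\tau(x_i^*Tx_iS)+\epsilon\tau(S+T)-\tau(\log S)-\tau(\log T)-2.
\]
We claim that
\begin{equation}\label{variational}
\tau(\log(\epsilon^2+X^*X))=J(x;U,V)=\min_{S,T}J(x;S,T).
\end{equation}
By \eqref{dyson}, $(U,V)$ is a critical point of $J$. Any other pair is joined to it by a path $(U^{1/2}e^{th}U^{1/2},V^{1/2}e^{tk}V^{1/2})$ with $h,k$ self-adjoint. Along this path the logarithmic terms are affine in $t$, because the Fuglede--Kadison determinant is multiplicative. The other terms are convex, by the spectral theorem for the commuting operators of left multiplication by $k$ and right multiplication by $h$ on $L^2(M)$. So $(U,V)$ is a minimum. It depends smoothly on $\epsilon$, and since it is critical,
\[
\frac{d}{d\epsilon}J(x;U,V)=\tau(U+V)=2\epsilon\tau(G_1)=\frac d{d\epsilon}\tau(\log(\epsilon^2+X^*X)).
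\]
Both functions are $2\log\epsilon+o(1)$ as $\epsilon\to\infty$. This proves \eqref{variational}.

By \eqref{variational} for $x+\lambda b$, the smooth function
\[
\lambda\mapsto J(x+\lambda b;U,V)-\tau(\log(\epsilon^2+\abs{X+\lambda Y}^2))\qquad(\lambda\in\ce)
\]
is nonnegative and vanishes at $0$. Its derivative $\partial_\lambda$ vanishes at $0$, which is the first assertion. Its derivative $\partial_{\bar\lambda}\partial_\lambda$ is nonnegative at $0$, which reads
\[
\sum_i\tau(b_i^*Vb_iU)\geq\tau\bigl(G_1Y^*(1-XG_1X^*)Y\bigr)=\epsilon^2\tau(G_1Y^*G_2Y).\qedhere
\]
\end{proof}

The next lemma is the step at which the reduction property produces adjoints.

\begin{Lemma}\label{inverse}
If $x_1,\ldots,x_d\in\cA$, there are $y_1,\ldots,y_d\in\cA$ with
\[
\sum_i\norm{U^{-1/2}(y_i-Ux_i^*V)V^{-1/2}}_2^2\leq(1+\kappa)^4\epsilon\tau(U).
\]
\end{Lemma}
\begin{proof}
By \cite{Voi91} there are uniformly bounded matrices $c_i^{(n)}\in M_n$ converging in $*$-distribution to $(c_i)$. Fix $n$ and $b\in M^d$, and for the moment define $X,Y,G_1,G_2\in M_n(M)$ using these matrices. Put
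\[
z=X/\epsilon,\quad D_1=(1+z^*z)^{1/2},\quad D_2=(1+zz^*)^{1/2},\quad r_0=D_1^{-2}z^*.
\]
Thus $D_j^{-1}=\epsilon G_j^{1/2}$, $r_0=\epsilon G_1X^*$, and $P=e(z,r_0)$ is the orthogonal projection onto the graph of $z$. By Lemma \ref{idem} choose $r\in M_n(\cA)$ with $\norm{e(z,r)}\leq\kappa$. Since
\[
e(z,r)(1-P)=e(z,r)-P=\begin{pmatrix}1\\z\end{pmatrix}(r-r_0)\begin{pmatrix}-z&1\end{pmatrix},
\]
the operator $Z=D_1(r-r_0)D_2$ has norm at most $\kappa$.

We improve $r$ by one Newton step. Let $r'=2r-rzr\in M_n(\cA)$, so that $\norm{r'}\leq2\kappa+\kappa^2$. Using $r_0z=1-D_1^{-2}$ and $zr_0=1-D_2^{-2}$ we get
\[
D_1(r'-r_0)D_2=D_1^{-2}z^*+D_1^{-2}Z+ZD_2^{-2}-ZD_2^{-1}zD_1^{-1}Z.
\]
The operators $D_1^{-1}z^*$ and $D_2^{-1}z$ are contractions and $\norm{D_1^{-1}}_2=\norm{D_2^{-1}}_2$. So the right side has $L^2$-norm at most $(1+\kappa)^2\norm{D_1^{-1}}_2$. By the Cauchy--Schwarz inequality,
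\begin{equation}\label{compare}
\abs{\epsilon^{-1}\tau(Yr')-\tau(G_1X^*Y)}^2\leq(1+\kappa)^4\epsilon^2\tau(G_1)\cdot\epsilon^2\norm{G_2^{1/2}YG_1^{1/2}}_2^2.
\end{equation}

Now $\epsilon^{-1}\tau(Yr')=\sum_i\tau(b_iy_i^{(n)})$, where
\[
y_i^{(n)}=\epsilon^{-1}(\id\otimes\tau)\bigl((1\otimes c_i^{(n)})r'\bigr)\in\cA.
\]
These elements do not depend on $b$ and are bounded in $n$. Along a subsequence they converge weak$^*$ to some $y_i\in\cA$. The other terms in \eqref{compare} converge to their values for the circular system, since $G_1$ and $G_2$ can be approximated by polynomials uniformly in $n$. Lemma \ref{circular} now gives
\[
\Bigl|\sum_i\tau\bigl(b_i(y_i-Ux_i^*V)\bigr)\Bigr|^2\leq(1+\kappa)^4\epsilon\tau(U)\sum_i\norm{V^{1/2}b_iU^{1/2}}_2^2
\]
for all $b\in M^d$. The lemma follows by duality in $L^2(M)^d$.
\end{proof}

\begin{Lemma}\label{balanced}
Let $0<\eta\leq1$ and let $x_1,\ldots,x_d\in\cA$ satisfy $\norm{\sum_i[x_i^*,x_i]}_1<\eta^2$. Then there are $y\in\cA$ and positive invertible $U,V\in M$ such that $\tau(U+U^{-1}-2)\leq\eta$, $\tau(V+V^{-1}-2)\leq\eta$ and
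\[
\norm{U^{-1/2}(y-Ux_1^*V)V^{-1/2}}_2^2\leq3(1+\kappa)^4\eta.
\]
\end{Lemma}
\begin{proof}
Put $h=\sum x_i^*x_i$ and $k=\sum x_ix_i^*$. For small $\delta>0$ let $U,V$ be associated with the family $(z_i)=(1,\delta x_1,\ldots,\delta x_d)$ and with $\epsilon=\eta\delta^2$. Then \eqref{dyson} becomes
\[
U^{-1}=\epsilon+V+\delta^2\sum_ix_i^*Vx_i,\qquad V^{-1}=\epsilon+U+\delta^2\sum_ix_iUx_i^*.
\]
Let $u=\norm{U^{-1}}^{-1}$. The second equation gives $\norm V\leq(u+\epsilon)^{-1}$. The first then gives $u^{-1}\leq\epsilon+(1+\delta^2\norm h)/(u+\epsilon)$, that is,
\[
1\leq u(u+\epsilon)+u\norm h/\eta.
\]
Hence $U^{-1}$ and $V$ stay bounded as $\delta\to0$. By symmetry so do $V^{-1}$ and $U$, and it follows that $V=U^{-1}+O(\delta^2)$ in norm.

Let $f(t)=(t-1)/(t+1)$, so that $(st-1)(f(s)+f(t))\geq0$ for $s,t>0$. Let $L$ be left multiplication by $V$ and $R$ right multiplication by $U$ on $L^2(M)$. By \eqref{dyson},
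\begin{align*}
0&\leq\sum_i\ip{(LR-1)(f(L)+f(R))z_i}{z_i}\\
&=-\tau\bigl((\epsilon U+\delta^2h)f(U)\bigr)-\tau\bigl((\epsilon V+\delta^2k)f(V)\bigr).
\end{align*}
Divide by $\delta^2$ and use $f(t^{-1})=-f(t)$, $\abs f\leq 1$ and $(t-t^{-1})f(t)=t+t^{-1}-2$. We obtain
\[
\eta\,\tau(U+U^{-1}-2)\leq\norm{h-k}_1+O(\delta^2),
\]
and the same for $V$. For small $\delta$ the first two inequalities of the lemma therefore hold, and $\tau(U)\leq3$. Take the element that Lemma \ref{inverse} attaches to $\delta x_1$, and divide it by $\delta$ to get $y$.
\end{proof}

The estimate in Lemma \ref{balanced} does not depend on the number or the size of the $x_i$. We now arrange its hypothesis by changing the inner product. For positive invertible $S\in M$ let
\[
q_S(x)=\norm{S^{1/2}xS^{-1/2}}_2^2=\tau(x^*SxS^{-1}).
\]
We use convergence in measure as in \cite{Nelson}. A sequence in $M$ is \emph{uniformly square integrable} if for every $\theta>0$ there is $R$ such that each term is within $\theta$, in $L^2$-norm, of an operator of norm at most $R$. If such a sequence tends to $0$ in measure, it tends to $0$ in $L^2$.

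\begin{Lemma}\label{descent}
Let $a\in\cA$ and $\eta>0$. There are $y\in\cA$ and a positive invertible $S\in M$ such that $S^{1/2}\cA S^{-1/2}$ is $K$-reducible, $q_S\leq(1+\eta)q_1$ on $\cA$, and
\[
q_S(a)+q_S(y)-2\re\tau(ay)<\eta.
\]
\end{Lemma}
The left side of the last inequality is $\norm{(S^{1/2}aS^{-1/2})^*-S^{1/2}yS^{-1/2}}_2^2$.
\begin{proof}
Identify $M$ with $M\otimes 1$. For a set $\mathcal F$ of operators on $H\otimes\ell_2$ let
\[
\mathcal C(\mathcal F)=\{S\in M_+\mid f^*Sf\leq S\text{ for all }f\in\mathcal F\}.
\]
This is a weak$^*$-closed convex cone. An invertible $S\in M_+$ belongs to it exactly when $fS^{-1}f^*\leq S^{-1}$ for all $f\in\mathcal F$. By the transformer inequality \cite{KA}, the cone is closed under the geometric mean $S\#T$, which for invertible $S,T$ is the positive solution $G$ of $GS^{-1}G=T$.

Let $\mathcal F$ be the unit ball of $(\cA\otimes1)'$ and let $\mathcal X$ be the set of invertible elements of $\mathcal C(\mathcal F)$. For $S\in\mathcal X$ the set $\mathcal F_S=S^{1/2}\mathcal FS^{-1/2}$ consists of contractions, so $S^{1/2}\cA S^{-1/2}$ is $K$-reducible. Also $\mathcal C(\mathcal F)=S^{1/2}\mathcal C(\mathcal F_S)S^{1/2}$.

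Choose $L>0$ with $\exp(\norm a_2^2/L)\leq1+\eta$ and define
\[
\Phi(S)=q_S(a)+L\log\sup_{0\neq x\in\cA}\frac{q_S(x)}{q_1(x)}\qquad(S\in\mathcal X).
\]
Both terms are nonnegative, as $1\in\cA$. Take a minimizing sequence $(S_n)$ with $\Phi(S_n)\leq\Phi(1)=\norm a_2^2$, and put $\cA_n=S_n^{1/2}\cA S_n^{-1/2}$ and $a_n=S_n^{1/2}aS_n^{-1/2}$. Then $q_{S_n}\leq(1+\eta)q_1$ on $\cA$ and $\norm{a_n}_2\leq\norm a_2$.

\smallskip\emph{Step 1.} Let $\Gamma_n$ be the convex set of finite sums $\sum_i[x_i^*,x_i]$ with $x_i\in\cA_n$, $x_1=a_n$ and $\sum_{i\geq2}\norm{x_i}_2^2\leq L$. We show that $\gamma_n=\inf\{\norm F_1\mid F\in\Gamma_n\}$ tends to $0$.

Put $\Lambda=1+\norm a_2^2+L$ and $c=\gamma_n^2/4\Lambda$, and note that $c\leq\Lambda$. Let $W$ be the weak$^*$-compact convex set of self-adjoint contractions $w\in M$ with $1+w\in\mathcal C(\mathcal F_{S_n})$. Given a family $(x_i)$ as above, let $h=1+\sum x_i^*x_i$ and $k=1+\sum x_ix_i^*$, so that $\tau(h)=\tau(k)\leq\Lambda$. The elements of $\mathcal F_{S_n}$ are contractions commuting with the $x_i$. Hence $\mathcal C(\mathcal F_{S_n})$ contains $1$, $h$ and $k^{-1}$, and therefore also $G=k^{-1}\#h$ and $2(1+G^{-1})^{-1}$. Thus $w=(G-1)(G+1)^{-1}$ lies in $W$. (The operator $G$ is the optimal observable of Fuchs and Caves \cite{FC}.) From $h=GkG$ we get
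\[
\tau(w(h-k))=\norm{(G-1)k^{1/2}}_2^2
\]
and
\[
\norm{h-k}_1=\norm{(G-1)kG+k(G-1)}_1\leq2\Lambda^{1/2}\norm{(G-1)k^{1/2}}_2.
\]
So $\tau(w(h-k))\geq c$. By the minimax theorem, a single $w\in W$ satisfies $\tau(wF)\geq c$ for all $F\in\Gamma_n$. If $\mu$ is the supremum of $-\tau(w[x^*,x])$ over $x\in\cA_n$ with $\norm x_2\leq1$, this means that
\[
\tau(w[a_n^*,a_n])-L\mu\geq c.
\]

For $0\leq t\leq1/2$ the element $S'=S_n^{1/2}(1+tw)S_n^{1/2}$ lies in $\mathcal X$. For $\alpha,\beta\in[-1,1]$ we have $(1+t\alpha)/(1+t\beta)\leq1+t(\alpha-\beta)+4t^2$. Applying this to left and right multiplication by $w$ gives
\[
q_{1+tw}(x)\leq(1+4t^2)\norm x_2^2-t\tau(w[x^*,x])\qquad(x\in M).
\]
Consequently
\begin{align*}
\Phi(S')&\leq\Phi(S_n)-t\tau(w[a_n^*,a_n])+4t^2\norm{a_n}_2^2+L(t\mu+4t^2)\\
&\leq\Phi(S_n)-ct+4\Lambda t^2.
\end{align*}
Taking $t=c/8\Lambda$ yields $c^2/16\Lambda\leq\Phi(S_n)-\inf\Phi$. Hence $\gamma_n\to0$.

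\smallskip\emph{Step 2.} We show that $(a_n)$ is uniformly square integrable. Let $T=S_n\#S_m\in\mathcal X$ and $D=T^{-1/2}S_nT^{-1/2}$, so that $D^{-1}=T^{-1/2}S_mT^{-1/2}$. For $x\in M$ put $x_\pm=D^{\pm1/2}T^{1/2}xT^{-1/2}D^{\mp1/2}$. Then
\[
q_{S_n}(x)=\norm{x_+}_2^2,\qquad q_{S_m}(x)=\norm{x_-}_2^2,\qquad q_T(x)=\ip{x_+}{x_-}.
\]
In particular $q_T^2\leq q_{S_n}q_{S_m}$, and so
\[
\norm{a_+-a_-}_2^2\leq\Phi(S_n)+\Phi(S_m)-2\Phi(T)\leq\Phi(S_n)+\Phi(S_m)-2\inf\Phi.
\]
The elements $a_+$ and $a_-$ are unitarily conjugate in $M$ to $a_n$ and $a_m$. Thus $(a_n)$ is Cauchy in $L^2$ up to unitary conjugation, which gives the claim.

\smallskip\emph{Step 3.} By Step 1 and Lemma \ref{balanced}, applied to $\cA_n$, there are $y_n\in\cA_n$ of the form
\[
y_n=U_na_n^*V_n+U_n^{1/2}o_nV_n^{1/2},
\]
where $\norm{o_n}_2\to0$ and $U_n,V_n\to1$ in measure. Hence $y_n-a_n^*\to0$ in measure. It remains to truncate $y_n$ inside $\cA_n$.

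Fix $t>0$. By Lemma \ref{idem} choose $r_n\in\cA_n$ with $\norm{e(y_n/t,r_n)}\leq\kappa$, and put $m_n=y_nr_n/t$ and $y_n'=(1-m_n)y_n\in\cA_n$. Then $\norm{r_n},\norm{m_n}\leq\kappa$ and $\norm{y_n'}\leq\kappa t$. The sequences
\[
y_n'-(1-m_n)a_n^*\qquad\text{and}\qquad m_n-a_n^*r_n/t
\]
tend to $0$ in measure, hence in $L^2$ by Step 2. In particular $\limsup\norm{m_n}_2\leq\kappa\norm a_2/t$. With $\theta$ and $R$ as in the definition of uniform square integrability of $(a_n)$,
\[
\limsup_n\norm{y_n'-a_n^*}_2=\limsup_n\norm{m_na_n^*}_2\leq\kappa\theta+R\kappa\norm a_2/t.
\]
Choose $\theta$ small, then $t$ large, then $n$ large, so that $\norm{y_n'-a_n^*}_2^2<\eta$. Take $S=S_n$ and $y=S_n^{-1/2}y_n'S_n^{1/2}$.
\end{proof}

The similarities given by Lemma \ref{descent} are not uniformly bounded, so iterating it gives only a representation by affiliated operators. A second use of the reduction property shows that this is enough.

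\begin{Lemma}\label{bounded}
Let $N$ be a von Neumann algebra with a faithful normal tracial state, and let $\pi$ be a unital homomorphism from $\cA$ to the $*$-algebra of operators affiliated with $N$. Suppose that $\norm{\pi(x)}_2\leq2\norm x_2$ and $\tau(\pi(x))=\tau(x)$ for $x\in\cA$, and that the closure of $\pi(\cA)$ in $L^2(N)$ is self-adjoint. Then $\pi$ is an isomorphism onto a von Neumann subalgebra of $N$, and $\norm{\pi^{-1}}\leq8\kappa^3$.
\end{Lemma}
\begin{proof}
The closure $\mathcal U$ of $\pi(\cA)$ in measure is a $*$-algebra, and $Q=\mathcal U\cap N$ is a von Neumann algebra. It contains the spectral projections of all self-adjoint elements of $\mathcal U$, because polynomials are dense in measure for any probability measure on $\er$. On bounded sets, $\pi$ is continuous from the weak$^*$ topology to the weak topology of $L^2(N)$. We will also use that an idempotent has the same trace as its range projection.

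First, $\pi$ is injective. Suppose that $\pi(a)=0$, and choose $r_t\in\cA$ with $\norm{e(ta,r_t)}\leq\kappa$. Let $f$ be a weak$^*$ cluster point of $tar_t$ as $t\to\infty$. Since $\norm{a-tar_ta}\leq\kappa/t$, the operator $f$ is an idempotent onto the closure of the range of $a$. But $\tau(f)=\tau(\pi(f))=0$, so $a=0$.

Next, for every $y\in Q$ there are $r,m,c\in\cA$ of norm at most $\kappa$ with
\begin{equation}\label{graph}
\pi(m)=y\pi(r),\qquad\pi(c)=(1-\pi(m))y.
\end{equation}
To see this, take $b_j\in\cA$ with $\pi(b_j)\to y$ in measure, and $r_j\in\cA$ with $\norm{e(b_j,r_j)}\leq\kappa$. Put $m_j=b_jr_j$ and $c_j=(1-m_j)b_j$. The sequences $\pi(m_j)-y\pi(r_j)$ and $\pi(c_j)-(1-\pi(m_j))y$ tend to $0$ in measure and are bounded in $L^2$, so they tend to $0$ weakly. Any weak$^*$ cluster point of $(r_j,m_j,c_j)$ satisfies \eqref{graph}.

Let $p\in Q$ be a projection. Apply \eqref{graph} to $y=tp$, and let $f$ be a weak$^*$ cluster point of the resulting elements $m$ as $t\to\infty$. Then $\norm f\leq\kappa$, $p\pi(f)=\pi(f)$ and $\pi(f)p=p$. By injectivity $f$ is an idempotent, and $\tau(f)=\tau(p)$. Hence $\norm f_2\leq\kappa\norm p_2$, and for $a\in\cA$,
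\[
\norm{\pi(a)p}_2=\norm{\pi(af)p}_2\leq2\kappa\norm a\norm p_2.
\]
Taking for $p$ the spectral projections of $\pi(a)^*\pi(a)$, we get $\norm{\pi(a)}\leq2\kappa\norm a$. So $\pi(\cA)\subseteq Q$.

Finally, let $y\in Q$ with $\norm y\leq1/4\kappa^2$. By \eqref{graph} there is $c\in\cA$ with $\norm c\leq\kappa$ and
\[
\norm{y-\pi(c)}=\norm{y\pi(r)y}\leq\norm y/2.
\]
Repeating this with $2(y-\pi(c))$ and summing a geometric series, we find a preimage of $y$ of norm at most $2\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(a_n)_{n\geq1}$ list a countable $L^2$-dense subset of $\cA$, each element appearing infinitely often. Start with $g_0=1$ and apply Lemma \ref{descent} successively to the algebras $g_{n-1}\cA g_{n-1}^{-1}$. We obtain invertible $g_n\in M$ and $y_n\in\cA$ such that the maps $\pi_n(x)=g_nxg_n^{-1}$ satisfy
\begin{gather*}
\norm{\pi_n(x)}_2^2\leq(1+2^{-n})\norm{\pi_{n-1}(x)}_2^2\qquad(x\in\cA),\\
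\norm{\pi_n(a_n)}_2^2+\norm{\pi_n(y_n)}_2^2-2\re\tau(a_ny_n)<2^{-n}.
\end{gather*}
In particular $\norm{\pi_n(x)}_2\leq2\norm x_2$ and $\norm{\pi_n(y_n)}_2\leq2\norm{a_n}_2+1$. For $m\geq n$ we have $\norm{\pi_m(x)}_2^2\leq(1+2^{1-n})\norm{\pi_n(x)}_2^2$, while $\tau(a_ny_n)$ is unchanged by conjugation. Therefore
\begin{equation}\label{pin}
\norm{\pi_m(a_n)^*-\pi_m(y_n)}_2^2\leq2^{-n}+2^{2-n}(2\norm{a_n}_2+1)^2.
\end{equation}

Let $N$ be the tracial ultrapower of $M$ along a free ultrafilter $\omega$. The operators affiliated with $N$ are the sequences in $M$ that are bounded in measure, modulo those tending to $0$ in measure along $\omega$. If $x=(x_m)$ is bounded in $L^2$, truncation shows that $\norm x_2\leq\lim_\omega\norm{x_m}_2$ and $\tau(x)=\lim_\omega\tau(x_m)$. By \eqref{pin}, the homomorphism $\pi(x)=(\pi_m(x))_m$ satisfies the hypotheses of Lemma \ref{bounded}.

The preimage of the unitary group of $\pi(\cA)$ is then a group that spans $\cA$ and is bounded by $8\kappa^3$. By \cite{VZ}, every bounded group of invertible elements of a finite von Neumann algebra is conjugate, within that algebra, to a group of unitaries. Applying this to direct products shows that the similarity can be bounded in terms of the bound of the group. This gives the required $g$.
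\end{proof}

We turn to Theorem \ref{modular}, which we prove by passing to the continuous core and back. We use Haagerup's theorem \cite{Haagerup} that a completely bounded unital homomorphism from a $C^*$-algebra to $\BH$ is similar to a $*$-homomorphism.

\begin{Lemma}\label{corners}
Let $\cA\subseteq\BH$ be weak$^*$-closed and $K$-reducible. Suppose that $p_n\in\cA$ are orthogonal projections increasing to $1$ and that each $p_n\cA p_n$ is contained in a finite von Neumann algebra on $p_nH$. Then $\cA$ is similar to a von Neumann algebra.
\end{Lemma}
\begin{proof}
Let $B=\cA'$, let $B_n$ be the commutant of $p_n\cA p_n$ on $p_nH$, and let $\rho_n\colon B\to B_n$ be the restriction map. Suppose that $F\subseteq p_nH\otimes\ell_2$ is invariant under $p_n\cA p_n$. An idempotent in $M_\infty(B)$ onto the closed span of $\cA F$ commutes with $p_n$, so it restricts to an idempotent onto $F$. Thus $p_n\cA p_n$ is $K$-reducible. By Theorem \ref{main}, the $B_n$ are similar to von Neumann algebras with a uniform bound.

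Now take for $F$ the graph of $y\in M_k(B_n)$. The same remark gives $r$ with $\norm r\leq K$ such that $y-yry$ has a preimage in $M_k(B)$ of norm at most $K$. If $\norm y\leq1/2K$ then $\norm{yry}\leq\norm y/2$. As in Lemma \ref{bounded}, it follows that every $y\in M_k(B_n)$ has a preimage of norm at most $4K^2\norm y$. The restriction maps $B_n\to B_m$, for $m\leq n$, are therefore onto with the same bound.

Let $z_1=1$. For $n>1$ the kernel of $B_n\to B_{n-1}$ is a weak$^*$-closed ideal, so it equals $z_nB_n$ for a central idempotent $z_n$. The kernels of the maps $B_n\to B_m$ split $B_n$ into a direct sum of $n$ ideals, of which the $m$-th restricts bijectively onto $z_mB_m$. By the previous two paragraphs, these bijections have uniformly completely bounded inverses, and the norm on $M_k(B_n)$ is uniformly equivalent to the maximum of the norms of the components. Moreover, the elements of $B$ correspond isometrically to the bounded sequences $b_n\in B_n$ that are compatible with restriction, and the same holds for matrices. Hence
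\[
B\to\prod_nz_nB_n,\qquad b\mapsto(z_n\rho_n(b))_n,
\]
is an isomorphism with completely bounded inverse. The product is similar to a von Neumann algebra. By Haagerup's theorem so is $B$, and hence so is $\cA=B'$.
\end{proof}

\begin{Lemma}\label{fixed}
Let $\cA\subseteq\BH$ be similar to a von Neumann algebra and let $(u_s)_{s\in\er}$ be a one-parameter group of unitaries normalizing $\cA$. Then $\cA\cap\{u_s\}'$ is similar to a von Neumann algebra.
\end{Lemma}
\begin{proof}
After a similarity, $\cA$ is a von Neumann algebra and $(u_s)$ is a bounded group of invertible operators normalizing it. Let $\theta_s=\Ad u_s$ on $\cA$. We first recall the decomposition of $\theta_s$ that goes back to Gardner \cite{Gardner}. Write $u_s=e^{k_s}w_s$ with $k_s$ self-adjoint and $w_s$ unitary. Since $\cA$ is self-adjoint, $\Ad(u_su_s^*)=\exp(2\ad k_s)$ preserves $\cA$. This operator on $\BH$ has positive spectrum, so $\ad k_s$ is a norm limit of polynomials in it and also preserves $\cA$. By the Kadison--Sakai theorem, $\ad k_s=\ad h_s$ on $\cA$ for some $h_s\in\cA$ with $\norm{h_s}\leq2\norm{k_s}$. Thus $\theta_s=\Ad g_s\circ\alpha_s$, where $\alpha_s=\Ad w_s$ is a $*$-automorphism of $\cA$, and $g_s=e^{h_s}$ and $g_s^{-1}$ are uniformly bounded.

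The normal positive maps $L_s(x)=g_s\alpha_s(x)g_s^*$ satisfy
\begin{equation}\label{cov}
L_s(yxz^*)=\theta_s(y)L_s(x)\theta_s(z)^*.
\end{equation}
A map that satisfies \eqref{cov} and sends $1$ to a positive invertible element is unique up to a positive central factor. Hence $L_sL_t=e^{c(s,t)}L_{s+t}$ for a bounded function $c$ with self-adjoint central values, and
\[
\theta_s(c(t,r))+c(s,t+r)=c(s,t)+c(s+t,r).
\]
Fix an invariant mean on the discrete group $\er$ and let $d(s)$ be the weak$^*$ mean of $c(s,\cdot)$. Averaging over $r$ gives $c(s,t)=d(s)+\theta_s(d(t))-d(s+t)$. After replacing $L_s$ by $e^{-d(s)}L_s$, we may therefore assume that $L_sL_t=L_{s+t}$.

The mean $T$ of the elements $L_s(1)$ is positive, invertible and fixed by every $L_s$. If $x$ is fixed by $\theta$ and $y=Tx^*T^{-1}$, then by \eqref{cov}
\[
\theta_s(y)T=L_s(yT)=L_s(Tx^*)=Tx^*=yT.
\]
So $y$ is fixed by $\theta$ as well, and $T^{-1/2}(\cA\cap\{u_s\}')T^{1/2}$ is self-adjoint.
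\end{proof}

\begin{proof}[Proof of Theorem \ref{modular}]
An algebra similar to a von Neumann algebra has the complete reduction property. For the converse, let $\cA$ be $K$-reducible. All faithful normal representations of $M$ on separable spaces have unitarily equivalent infinite ampliations, so the hypothesis does not depend on the representation. By Haagerup's theorem, neither does the conclusion. We may thus assume that $H=L^2(M,\varphi)$, with modular operator $\Delta$.

Let $\lambda$ be the regular representation of $\er$, and put $w_t=\Delta^{it}\otimes\lambda_{-t}$ on $H\otimes L^2(\er)$. Let $B$ be the weak$^*$-closed algebra generated by $\cA'\otimes1$ and the $w_t$. By Lemma \ref{idem}, an invariant subspace of $B\otimes1$ is the range of an idempotent $e$ of norm at most $K+1$ that commutes with $\cA'$. Since $\Delta^{it}$ normalizes $\cA'$, each $w_tew_t^*$ is another such idempotent onto the same subspace. Their invariant mean commutes with $B\otimes 1$. So $B$ is $(K+1)$-reducible, and $\widetilde\cA=B'$ is $(K+2)$-reducible.

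As $M'\subseteq\cA'$, the algebra $\widetilde\cA$ is contained in
\[
(M'\otimes1)'\cap\{w_t\}'=M\rtimes_{\sigma^\varphi}\er
\]
(see \cite[Chapters X and XII]{Takesaki} for this and the following facts). The crossed product has a faithful normal semifinite trace. Because $\varphi$ is a state, this trace is semifinite on the von Neumann algebra generated by the $1\otimes\lambda_t$, which is contained in $\widetilde\cA$. So $\widetilde\cA$ contains projections of finite trace increasing to $1$. By Lemma \ref{corners} it is similar to a von Neumann algebra.

Let $u_s$ be multiplication by $t\mapsto e^{ist}$. These unitaries normalize $B$, hence $\widetilde\cA$, and they implement the dual action. Their commutant in the crossed product is $\iota(M)$, where $(\iota(x)\xi)(t)=\sigma_{-t}^\varphi(x)\xi(t)$. The operator $\iota(x)$ commutes with $\cA'\otimes1$ exactly when $\sigma_t^\varphi(x)\in\cA''=\cA$ for all $t$, that is, when $x\in\cA$. Therefore $\widetilde\cA\cap\{u_s\}'=\iota(\cA)$. By Lemma \ref{fixed} this algebra is similar to a von Neumann algebra. Since $\iota$ is a faithful normal representation of $M$, so is $\cA$.
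\end{proof}

We close with some consequences. By Lemma \ref{idem}, both theorems can be applied to $\cA'$ in place of $\cA$. In particular, a weak$^*$-closed algebra with the complete reduction property is similar to a von Neumann algebra whenever it \emph{contains} a von Neumann algebra with finite commutant, such as a masa or a II$_1$ factor in standard form. Also, by the recent solution of Kadison's similarity problem \cite{OpenAI}, which was not used above, the complete and the total reduction property coincide for the algebras considered in Theorem \ref{modular}.

The theorems also describe the ranges of conditional expectations that need not be positive. By an \emph{expectation} of $M$ onto a subalgebra $\cA$ we mean a normal, completely bounded $\cA$-bimodule projection.

\begin{Cor}\label{expect}
Let $\cA$ be the range of an expectation $E$ on a von Neumann algebra $M\subseteq\BH$. Then $\cA$ has the complete reduction property. If $\varphi\circ E=\varphi$ for some faithful normal state $\varphi$, then $\cA$ is similar to a von Neumann algebra.
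\end{Cor}
\begin{proof}
Extend $E$ entrywise to $M_\infty(M)$. Let $x\in M_\infty(\cA)$ have left and right support projections $p$ and $q$. They are weak$^*$ limits of elements of the form $xz$ and $zx$ respectively, and $E(p)x=x=xE(q)$. Hence $E(p)$ is an idempotent onto the closure of the range of $x$, and $E(1-q)$ is an idempotent onto its kernel. Both have norm at most $\norm E_{cb}$, so Lemma \ref{idem}(1) applies.

Suppose that $\varphi\circ E=\varphi$, and write $\sigma=\sigma^\varphi$. A pair $(x,y)$ lies in the graph of $\sigma_{-i}$ exactly when $\varphi(xz)=\varphi(zy)$ for all $z\in M$ (see \cite[Section VIII.3]{Takesaki}). In that case
\[
\varphi(E(x)z)=\varphi(xE(z))=\varphi(E(z)y)=\varphi(zE(y)),
\]
so $E$ preserves this graph. Let $x$ have compact Arveson spectrum. Then $E(x)$ is entire analytic, and $\zeta\mapsto E(\sigma_\zeta(x))-\sigma_\zeta(E(x))$ vanishes on $i\zet$. By the three lines theorem this function has exponential type, and it is bounded on $\er$. By Carlson's theorem it vanishes identically. Such $x$ are weak$^*$-dense, so $E$ commutes with $\sigma_t$, and Theorem \ref{modular} applies.
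\end{proof}

For finite algebras we can now add two conditions to the criterion of \cite{Vignati}. Neither of them refers to an involution or to a group.

\begin{Cor}
For a weak$^*$-closed subalgebra $\cA$ of a finite von Neumann algebra $M\subseteq\BH$, each of the following statements implies the others:
\begin{enumerate}
\item $\cA$ has the complete reduction property;
\item $\cA$ is the range of an expectation on $M$;
\item $\cA$ is isomorphic, as a Banach algebra, to a $C^*$-algebra;
\item $\cA$ is spanned by a bounded group of invertible elements;
\item $g\cA g^{-1}$ is a von Neumann algebra for some invertible $g\in M$.
\end{enumerate}
\end{Cor}
\begin{proof}
The implications (5)$\Rightarrow$(3)$\Rightarrow$(4) are clear, and (4)$\Rightarrow$(5) follows from \cite{VZ}. Conjugating a trace-preserving conditional expectation gives (5)$\Rightarrow$(2). Corollary \ref{expect} gives (2)$\Rightarrow$(1), and Theorem \ref{main} gives (1)$\Rightarrow$(5).
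\end{proof}

\end{document}
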